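\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}_d^{-}}
\newcommand{\hd}{H_d^2}
\newcommand{\sph}{\partial B_d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[The Curvature of Contractive Hilbert Modules]{The Curvature of
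Contractive Hilbert Modules without Purity or Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=(T_1,\dots,T_d)$ be a commuting tuple with
$\Delta^2=1-\sum T_iT_i^*\geq 0$, and let $\phi$ be its characteristic
function. Arveson's curvature invariant is the mean of
$\trace(1-\phi\phi^*)$ over the unit sphere. Greene, Richter, and Sundberg
proved that the boundary values of $\phi$ are partial isometries if $T$ is
pure, and that the curvature is an integer if, in addition, $\Delta$ has
finite rank. They asked what happens in infinite rank.

We show that for $d\geq2$, in contrast to the case of one operator, the
characteristic function of \emph{every} such tuple has partially isometric
boundary values. If $\Delta^2$ belongs to the Lorentz ideal $\CC$, which
contains the Schatten $p$-class for each $p<d$, then the curvature is an
integer and equals the Samuel multiplicity of $T$. With no assumption on
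$\Delta$, the curvature is invariant under quasisimilarity and under
perturbations from $\CC$.

The ideal is exactly the right one: integrality and stability both fail, even
for pure tuples, for every ideal that is not contained in $\CC$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_d$ be the open unit ball of $\mathbb{C}^d$, and let $\sigma$ be
normalized surface measure on $\sph$. All Hilbert spaces in this paper are
separable. A \emph{contractive Hilbert module} is a Hilbert space $\HH$ on
which the variables of $\mathbb{C}[z_1,\dots,z_d]$ act by commuting operators
$T_1,\dots,T_d$ with $\sum_i T_iT_i^*\leq 1$. We put
\[
\Psi(X)=\sum_{i=1}^d T_iXT_i^*,\qquad \Delta=(1-\Psi(1))^{1/2},\qquad
\DD=\ol{\ran\Delta}.
\]
The \emph{rank} of $\HH$ is $\dim\DD$, and $\HH$ is \emph{pure} if
$\Psi^n(1)\to0$ strongly. The basic example is the $d$-shift
$S=(M_{z_1},\dots,M_{z_d})$ on the space $\hd$ with reproducing kernel
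$k_\lambda(z)=(1-\la z,\lambda\ra)^{-1}$.

Write $T(\lambda)=\sum_i\ol{\lambda}_iT_i$, and for $\lambda\in B_d$ set
\[
R(\lambda)=(1-T(\lambda)^*)^{-1},\qquad
F(\lambda)=(1-|\lambda|^2)\Delta R(\lambda)R(\lambda)^*\Delta\in\BB(\DD).
\]
The \emph{characteristic function} of $T$ is a contractive analytic function
$\phi:B_d\to\BB(\EE,\DD)$, where $\EE$ is a second defect space. It satisfies
\begin{equation}\label{char}
1-\phi(\lambda)\phi(\mu)^*=(1-\la\lambda,\mu\ra)\,\Delta R(\lambda)R(\mu)^*\Delta,
\qquad \lambda,\mu\in B_d,
\end{equation}
see \cite{BES}, and also \cite{Acurv}, \cite{Po}. For a.e.\ $z\in\sph$ both
$\phi(rz)$ and $\phi(rz)^*$ converge strongly as $r\to1$, so $F$ has the
strong radial limit $F(z)=1-\phi(z)\phi(z)^*$. Arveson's \emph{curvature
invariant} \cite{Acurv} is
\[
K(\HH)=\int_{\sph}\trace F(z)\,d\sigma(z).
\]
He considered modules of finite rank, but the formula defines an element of
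$[0,\infty]$ for every $\HH$. In \cite{Acurv} and \cite{Adirac} he asked
whether the curvature of a pure module is an integer, whether it can be
computed from the module action alone, and whether it has the stability
properties of an index. The first of these questions was answered by Greene,
Richter, and Sundberg. Let
\[
\NN_\lambda=\{x\in\HH: T_i^*x=\ol{\lambda}_ix \text{ for } i=1,\dots,d\}
=\HH\ominus\sum_i(T_i-\lambda_i)\HH .
\]

\begin{thm}[{\cite[Theorems 4.3 and 5.2]{GRS}}]\label{known}
If $\HH$ is pure, then $F(z)$ is a projection for a.e.\ $z\in\sph$. If $\HH$
is pure and of finite rank, then
$K(\HH)=\min\{\dim\NN_\lambda:\lambda\in B_d\}$.
\end{thm}

Fang \cite{F} identified this integer with the Samuel multiplicity and deduced
that it is a similarity invariant. Gleason, Richter, and Sundberg \cite{GlRS}
showed that up to sign it is the Fredholm index of $T-\lambda$ for generic
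$\lambda$, so that it is stable under compact perturbations. Versions for
other complete Nevanlinna-Pick kernels, and Gauss-Bonnet-Chern formulas over
various coefficient algebras, are due to Bhattacharyya and Jindal \cite{BJ}
and to Wang, Zhang, and Zhu \cite{WZZ1}, \cite{WZZ2}. All of these integrality
and stability theorems concern pure modules of finite rank. The paper
\cite{GRS} closes by asking whether $\rank F(z)$ is a.e.\ constant for pure
modules of infinite rank.

In one variable there is a good reason to assume purity (see \cite{Pa}). Let
$T$ be the bilateral shift with one of its weights changed from $1$ to
$t\in(0,1)$. Then $\Delta$ has rank one and $F\equiv1-t^2$. Thus the curvature
is $1-t^2$, although $T$ is both similar to, and a rank one perturbation of, a
unitary operator. Our first result says that nothing of this kind occurs in
several variables.

\begin{thm}\label{A}
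Let $d\geq2$ and let $\HH$ be any contractive Hilbert module. Then for a.e.\
$z\in\sph$ the operator $\phi(z)$ is a partial isometry and $F(z)$ is a
projection.
\end{thm}

Thus $K(\HH)$ is always the mean of the function $\rank F$. The behavior of
this function turns out to be governed by a single operator ideal. Let
$s_1(A)\geq s_2(A)\geq\cdots$ be the singular values of $A$, and let
\[
\CC=\Big\{A:\ \sum_{j\geq1}s_j(A)\,j^{-1+1/d}<\infty\Big\}.
\]
For $d=1$ this is the trace class. By H\"older's inequality $\CC$ contains the
Schatten $p$-class whenever $p<d$.

\begin{thm}\label{B}
Let $d\geq2$, let $\HH$ be a contractive Hilbert module with $\Delta^2\in\CC$,
and let $m=\min\{\dim\NN_\lambda:\lambda\in B_d\}$. Then $m<\infty$,
$\rank F(z)=m$ for a.e.\ $z\in\sph$, and
\[
K(\HH)=m .
\]
Moreover, $\dim\NN_\lambda=m$ off the zero set of a nonzero function in the
Nevanlinna class of $B_d$.
\end{thm}

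We add two remarks. Let $\mathfrak m$ be the ideal generated by
$z_1,\dots,z_d$. Eschmeier \cite{E} proved that if $\mathfrak m\HH$ has finite
codimension, as it does when $\Delta$ is compact, then the Samuel multiplicity
is the generic value of $\dim\NN_\lambda$ near $0$. So Theorem~\ref{B} is a
formula of Gauss-Bonnet type,
\[
\int_{\sph}\trace F\,d\sigma
=d!\lim_{n\to\infty}\frac{\dim\HH/\mathfrak m^n\HH}{n^d}.
\]
Secondly, Arveson \cite{Acurv} showed that
$K(\HH)=d!\lim_n n^{-d}\trace(1-\Psi^{n+1}(1))$ for all modules of finite
rank. Hence for $d\geq2$ this limit is an integer whether or not $\HH$ is
pure.

The next theorem makes no assumption on the defect.

\begin{thm}\label{C}
Let $d\geq2$, and let $\HH$ and $\HH'$ be contractive Hilbert modules, given
by tuples $T$ and $T'$. Suppose that one of the following holds:
\begin{enumerate}
\item there are bounded module maps $\HH\to\HH'$ and $\HH'\to\HH$ with dense
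ranges;
\item $T$ and $T'$ act on the same space, and $T_i'-T_i\in\CC$ for all $i$.
\end{enumerate}
Then $\rank F(z)=\rank F'(z)$ for a.e.\ $z\in\sph$, and $K(\HH)=K(\HH')$.
\end{thm}

Part (2) is an analogue of the Kato-Rosenblum theorem. It should be compared
with Voiculescu's theorem \cite{V} that the absolutely continuous part of a
commuting $n$-tuple of self-adjoint operators is preserved by perturbations
from $\mathcal{C}_n^-$. Our tuples are not normal, and the relevant exponent
is the complex dimension of the ball. No larger ideal will do.

\begin{thm}\label{D}
Let $d\geq2$, and let $\II$ be a proper two-sided ideal of $\BB(\ell^2)$ that
is not contained in $\CC$. For each $\kappa\in[0,1]$ there is a pure
contractive Hilbert module with $\Delta^2\in\II$ and $\dim\NN_\lambda=1$ for
all $\lambda\in B_d$, such that $\rank F=1$ on a set of measure $\kappa$ and
$F=0$ a.e.\ elsewhere. In particular $K(\HH)=\kappa$. For $\kappa=0$ one can
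also arrange that $T_i-S_i\in\II$ for all $i$, although $K(\hd)=1$.
\end{thm}

Consequently, for $d\geq2$ the question of Greene, Richter, and Sundberg has
an affirmative answer for all modules with $\Delta^2\in\II$ if and only if
$\II\subseteq\CC$.

The analytic core of the paper is Proposition~\ref{LAP}, a limiting absorption
principle that holds for every contractive Hilbert module. In Section~3 we
prove Theorem~\ref{A} and Theorem~\ref{C}(1). Theorems~\ref{B} and~\ref{D} are
proved in Section~4, and Theorem~\ref{C}(2) in Section~5.

\section{Some preliminaries}

From now on $d\geq2$. We write $a\lesssim b$ if $a\leq cb$ with $c$ depending
only on $d$, and $\|\cdot\|_q$ denotes the Schatten norm of an operator. Let
\[
\beta_n=\binom{n+d-1}{d-1}\geq\frac{(n+1)^{d-1}}{(d-1)!}.
\]
For a multiindex $\alpha$ with $|\alpha|=n$ we have
$\|z^\alpha\|_{\hd}^2=\alpha!/n!$ and
$\int|z^\alpha|^2d\sigma=\alpha!/(n!\beta_n)$. Hence a homogeneous polynomial
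$f\in\hd(\DD)$ of degree $n$ satisfies
\begin{equation}\label{homog}
\sup_{|\lambda|\leq1}\|f(\lambda)\|\leq\|f\|,\qquad
\int_{\sph}\|f(z)\|^2d\sigma(z)=\frac{\|f\|^2}{\beta_n}.
\end{equation}
The multinomial theorem also gives, for $x\in\HH$,
\begin{equation}\label{powers}
\int_{\sph}\|T(z)^{*n}x\|^2d\sigma(z)=\frac{\la\Psi^n(1)x,x\ra}{\beta_n}
\leq\frac{\|x\|^2}{\beta_n}.
\end{equation}

We shall use the dilation theorem of M\"uller and Vasilescu \cite{MV} and
Arveson \cite{Asub} in the following form. There are commuting normal
operators $U_1,\dots,U_d$ on a space $\KK$ with $\sum_iU_iU_i^*=1$, and there
is an isometry
\[
V:\HH\to\hd(\DD)\oplus\KK,\qquad Vx=(V_0x,V_1x),\qquad
(V_0x)(\lambda)=\Delta R(\lambda)x,
\]
such that $VT_i^*=(S_i\oplus U_i)^*V$ for all $i$. The subspace
$\MM=\ker V^*$ is invariant for $S\oplus U$. Since
$V_0^*(k_\lambda y)=R(\lambda)^*\Delta y$, the identity \eqref{char} says that
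multiplication by $\phi$ is a contraction $\Phi:\hd(\EE)\to\hd(\DD)$ with
$\Phi\Phi^*=1-V_0V_0^*$. Let $\hat k_\lambda=k_\lambda/\|k_\lambda\|$.

\begin{lemma}\label{model}
Let $\lambda\in B_d$.
\begin{enumerate}
\item $\ran\Phi=\{f:(f,g)\in\MM\text{ for some }g\in\KK\}$.
\item $\la F(\lambda)y,y\ra=\|V^*(\hat k_\lambda y,0)\|^2$ for all $y\in\DD$.
\item $\Delta$ maps $\NN_\lambda$ bijectively onto $\ker\phi(\lambda)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(f,g)=f$. Since $P_\MM=1-VV^*$, we have
$(PP_\MM)(PP_\MM)^*=\Phi\Phi^*$. So $PP_\MM$ and $\Phi$ have the same range,
which is (1). Part (2) follows from the formula for $V_0^*(k_\lambda y)$. It
shows that $\phi(\lambda)^*y=0$ if and only if $(k_\lambda y,0)\in\ran V$. As
$|\lambda|<1$, the joint eigenspace of $(S\oplus U)^*$ for $\ol\lambda$
consists of the vectors $(k_\lambda y,0)$. Thus $x\in\NN_\lambda$ if and only
if $Vx=(k_\lambda y,0)$ for some $y$, and then $y=(V_0x)(0)=\Delta x$. This
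proves (3).
\end{proof}

For a compact operator $C$ from some Hilbert space into $\HH$ we define
\[
c_k=s_{2^{kd}}(C),\qquad \|C\|_*^2=\sum_{k\geq0}2^kc_k^2 .
\]
By the condensation test, $\|C\|_*<\infty$ if and only if $C^*C\in\CC$. An
isometry $B:\mathbb{C}^N\to\HH$ has $\|B\|_*^2\leq2N^{1/d}$. Fix a singular
value decomposition of $C$, let $E_k$ be the projection onto the span of the
singular vectors in the domain of $C$ with indices $2^{kd}\leq j<2^{(k+1)d}$,
and put $C_k=CE_k$. Then
\begin{equation}\label{blocks}
C=\sum_kC_k,\qquad \|C_k\|\leq c_k,\qquad \rank C_k\leq2^{(k+1)d}.
\end{equation}
As the $E_k$ are mutually orthogonal, for any operators $Y_k$ we have
\begin{equation}\label{orth}
\Big\|\sum_kY_kC_k\Big\|^2\leq\sum_k\|Y_kC_k\|^2,\qquad
\Big\|\sum_kY_kC_k\Big\|_2^2=\sum_k\|Y_kC_k\|_2^2 .
\end{equation}
We denote by $\nu(t,Y)$ the number of singular values of $Y$ that exceed $t$.

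\begin{lemma}\label{weak}
If $\|C\|_*\leq1$, then for all $t>0$ and $0\leq r<1$,
\[
\int_{\sph}\nu\big(2t,\Delta R(rz)C\big)\,d\sigma(z)\lesssim t^{-2d}.
\]
\end{lemma}

\begin{proof}
Write $\Delta R(\lambda)=L_n(\lambda)+Q_n(\lambda)$, where
$L_n(\lambda)=\sum_{l<n}\Delta T(\lambda)^{*l}$. This splits $V_0x$ into its
parts of degree less than $n$ and of degree at least $n$. Since $V_0$ is a
contraction, \eqref{homog} gives
\begin{equation}\label{split}
\|L_n(\lambda)\|^2\leq n\quad(|\lambda|\leq1),\qquad
\int_{\sph}\|Q_n(rz)x\|^2d\sigma(z)\leq\frac{\|x\|^2}{\beta_n}.
\end{equation}
Let $n_k$ be the integer part of $t^22^k$. Then $\Delta RC=Y'+Y''$ with
$Y'=\sum_kL_{n_k}C_k$ and $Y''=\sum_kQ_{n_k}C_k$. By \eqref{blocks},
\eqref{orth}, and \eqref{split}, we have
$\|Y'\|^2\leq\sum_kn_kc_k^2\leq t^2$ and
\[
\int_{\sph}\|Y''(rz)\|_2^2\,d\sigma(z)
\lesssim\sum_k\frac{2^{kd}c_k^2}{(t^22^k)^{d-1}}\leq t^{2-2d}.
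\]
It remains to note that
$\nu(2t,Y'+Y'')\leq\nu(t,Y'')\leq t^{-2}\|Y''\|_2^2$.
\end{proof}

Birman and Entina \cite{BE} showed that the resolvent of a self-adjoint
operator, placed between two Hilbert-Schmidt operators, has boundary values in
norm almost everywhere. Here is the corresponding fact for the ball.

\begin{prop}\label{LAP}
With each operator $C$ into $\HH$ such that $\|C\|_*<\infty$ one can associate
a function $g_C:\sph\to[0,\infty]$ with
$\|g_C\|_{L^2(\sigma)}\lesssim\|C\|_*$, so that the following holds. If
$g_B(z)$ and $g_C(z)$ are finite, then $B^*R(rz)C$ converges in norm as
$r\to1$, and
\[
\sup_{0\leq r<1}\|B^*R(rz)C\|\leq g_B(z)\,g_C(z).
\]
\end{prop}

\begin{proof}
For $0\leq\rho<1$ set
\[
b_k(\rho,z)=\int_\rho^1\frac{\|R(rz)C_k\|}{(1-r)^{1/2}}\,dr,\qquad
b_C(\rho,z)=\Big(\sum_kb_k(\rho,z)^2\Big)^{1/2},
\]
and let $g_C(z)=\|C\|+2b_C(0,z)$. We first estimate $g_C$. Fix $k$, put
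$n=2^k$, and let $G(r,z)=\sum_{l\geq n}r^lT(z)^{*l}C_k$. Since
$\|T(z)\|\leq1$,
\[
\|R(rz)C_k\|\leq c_k\min\{n,(1-r)^{-1}\}+\|G(r,z)\|_2 .
\]
The first term contributes at most $4c_kn^{1/2}$ to $b_k(0,z)$. Because
$d\geq2$, we have $\beta_l^{-1}\lesssim n^{3/2-d}l^{-1/2}$ for $l\geq n$.
Homogeneous polynomials of different degrees are orthogonal on the sphere, so
\eqref{powers} and \eqref{blocks} yield
\[
\int_{\sph}\|G(r,z)\|_2^2\,d\sigma(z)
\leq(2n)^dc_k^2\sum_{l\geq n}\frac{r^{2l}}{\beta_l}
\lesssim c_k^2\,n^{3/2}\,r^n(1-r)^{-1/2}.
\]
By Minkowski's inequality,
\[
\|b_k(0,\cdot)\|_{L^2(\sigma)}\lesssim c_kn^{1/2}
+c_kn^{3/4}\int_0^1r^{n/2}(1-r)^{-3/4}dr\lesssim c_k2^{k/2}.
\]
Squaring and summing over $k$ gives $\|g_C\|_{L^2(\sigma)}\lesssim\|C\|_*$.

Now fix $z$ with $g_B(z),g_C(z)<\infty$. For $\tau<1$ consider the finite
number
\[
M(\tau)=\sup_{0\leq r\leq\tau}(1-r)^{1/2}\|B^*R(rz)\| .
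\]
We have $\frac{d}{dr}R(rz)=R(rz)T(z)^*R(rz)$. Multiply by $B^*$ on the left
and by $C_k$ on the right, integrate, and use \eqref{orth}. This gives
\begin{equation}\label{cauchy}
\|B^*(R(\tau z)-R(\rho z))C\|\leq M(\tau)\,b_C(\rho,z),
\qquad 0\leq\rho\leq\tau<1 .
\end{equation}
On the other hand, with $R=R(rz)$,
\[
R+R^*-1=R\big(1-r^2T(z)^*T(z)\big)R^*\geq(1-r)RR^* .
\]
Together with \eqref{cauchy} for $C=B$ and $\rho=0$, this shows that for
$r\leq\tau$,
\[
(1-r)\|B^*R\|^2\leq\|B\|^2+2\|B^*(R-1)B\|\leq\|B\|^2+2M(\tau)b_B(0,z).
\]
Thus $M(\tau)^2\leq\|B\|^2+2M(\tau)b_B(0,z)$, and it follows that
$M(\tau)\leq g_B(z)$ for all $\tau$. By dominated convergence
$b_C(\rho,z)\to0$ as $\rho\to1$, so \eqref{cauchy} implies that the limit
exists. It also gives
$\|B^*R(rz)C\|\leq\|B\|\|C\|+g_B(z)b_C(0,z)\leq g_B(z)g_C(z)$.
\end{proof}

\section{Characteristic functions and regular module maps}

We need one result of Greene, Richter, and Sundberg. By
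\cite[Proposition 2.4]{GRS}, which applies to $\hd$ by the proof of
\cite[Theorem 4.3]{GRS}, every $f\in\hd(\DD)$ satisfies
\begin{equation}\label{grs}
\|\hat k_{rz}(f-f(rz))\|^2=\|\hat k_{rz}f\|^2-\|f(rz)\|^2\to0
\quad\text{as } r\to1
\end{equation}
for a.e.\ $z\in\sph$. The additional point in the next proof is that for
$d\geq2$ the summand $\KK$ makes no contribution at the boundary.

\begin{thm}\label{inner}
For a.e.\ $z\in\sph$ the operator $\phi(z)$ is a partial isometry, and $F(z)$
is the projection onto $\ker\phi(z)^*$.
\end{thm}

\begin{proof}
Let $v\in\EE$ and $f(\lambda)=\phi(\lambda)v$. By Lemma~\ref{model}(1) there
is $g\in\KK$ with $(f,g)\in\MM$. The operator $k_\lambda(S\oplus U)$ is given
by a norm convergent geometric series, so
$(\hat k_\lambda f,\hat k_\lambda(U)g)\in\MM=\ker V^*$. Hence, by
Lemma~\ref{model}(2),
\begin{equation}\label{dist}
\la F(\lambda)f(\lambda),f(\lambda)\ra
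\leq\|\hat k_\lambda(f-f(\lambda))\|^2+\|\hat k_\lambda(U)g\|^2 .
\end{equation}
Let $\mu$ be the scalar spectral measure of $U$ at $g$, a finite measure on
$\sph$. For $w,z\in\sph$ we have $1-r\leq|1-r\la w,z\ra|$ and
$|1-\la w,z\ra|\leq2|1-r\la w,z\ra|$. Therefore
\[
\|\hat k_{rz}(U)g\|^2=\int\frac{(1-r^2)\,d\mu(w)}{|1-r\la w,z\ra|^2}
\leq6(1-r)^{1/2}\int\frac{d\mu(w)}{|1-\la w,z\ra|^{3/2}} .
\]
Since $3/2<d$, the integral $\int|1-\la w,z\ra|^{-3/2}d\sigma(z)$ is a finite
constant \cite[Proposition 1.4.10]{Ru}. By Fubini's theorem the last integral
in the display is finite for a.e.\ $z$. In view of \eqref{grs}, the right side
of \eqref{dist} tends to $0$ along almost every radius. As $F(z)\geq0$, we
obtain $F(z)\phi(z)v=0$ a.e. Letting $v$ run through a countable dense set, we
conclude that $\phi(z)\phi(z)^*\phi(z)=\phi(z)$ for a.e.\ $z$.
\end{proof}

We next describe the field of spaces $\ran F(z)$ in terms that do not involve
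the inner product of $\HH$. For a single pure contraction this is done by the
maps that intertwine it with the bilateral shift (see \cite[Chapter IX]{NF}).
In several variables there are too many such maps, and one must impose a
condition on their size.

Call a bounded operator $X:\HH\to L^2(\sigma)$ \emph{regular} if there is a
constant $c$ such that
\begin{equation}\label{reg}
\sum_{j=1}^N\|Xx_j\|^2\leq cN^{1/d}
\end{equation}
for all $N$ and all orthonormal $x_1,\dots,x_N$. Equivalently,
$\sum_{j\leq N}s_j(X)^2\leq cN^{1/d}$ for all $N$. Thus a regular $X$ is
compact, $X^*$ also satisfies \eqref{reg}, and $XJ$ is regular for every
bounded $J$. By a \emph{section} of $F$ we mean a measurable function
$e:\sph\to\DD$ with $F(z)e(z)=e(z)$ a.e. For a section $e$ and $x\in\HH$
define the measurable function
\[
(X_ex)(z)=\la(V_0x)(z),e(z)\ra,\qquad z\in\sph .
\]

\begin{prop}\label{maps}
Let $e$ be a section of $F$.
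\begin{enumerate}
\item $X_eT_i=z_iX_e$ for all $i$, and $X_e\Delta y=\la y,e\ra$ for all
$y\in\DD$. In particular, $X_e$ determines $e$.
\item If $e$ is bounded, then $X_e$ is regular.
\end{enumerate}
Conversely, every regular $X:\HH\to L^2(\sigma)$ with $XT_i=z_iX$ for all $i$
is of the form $X_e$ for some section $e$ of $F$.
\end{prop}

\begin{proof}
Since $\phi(z)^*e(z)=0$, every $f\in\ran\Phi$ satisfies $\la f(z),e(z)\ra=0$
a.e. The vectors $VT_ix-(S_i\oplus U_i)Vx$ and $V\Delta y-(y,0)$ lie in
$\ker V^*$, so their first components lie in $\ran\Phi$. This proves (1).

For (2) suppose $\|e(z)\|\leq1$, and split $V_0x_j$ at degree $n$ as in
\eqref{split}. The functional $x\mapsto\la L_n(z)x,e(z)\ra$ has norm at most
$\sqrt n$. By Bessel's inequality,
$\sum_{j\leq N}\|X_ex_j\|^2\leq2n+2N/\beta_n$. Now take
$n=\lceil N^{1/d}\rceil$.

For the converse let $X$ satisfy \eqref{reg}, and write
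$XV^*(f,g)=Y_0f+Y_1g$. The operators $Y_0$ and $Y_1$ are regular with the same
constant $c$, and $Y_0S_i=z_iY_0$, $Y_1U_i=z_iY_1$. By the Fuglede-Putnam
theorem the compact operator $Y_1Y_1^*$ commutes with multiplication by $z_1$
on $L^2(\sigma)$, which has no eigenvalues. Hence $Y_1=0$.

Let $\{y_j\}$ be an orthonormal basis of $\DD$, regarded as constant
functions, and put $h_j=Y_0y_j$. We claim that $\sum_j\|h_j\|^2\leq2c$. Let
$\Pi_n$ be the projection of $L^2(\sigma)$ onto the analytic polynomials of
degree at most $n$. Its rank is at most $(n+1)^d$, so
$\|\Pi_nY_0\|_2^2\leq c(n+1)$. For $0<r<1$ the positive operator
$P_r=(1-r)\sum_nr^n\Pi_n$ has the integral kernel $(1-r\la z,w\ra)^{-d}$, and
$\trace(Y_0^*P_rY_0)\leq c/(1-r)$. Let $u_\alpha$ be the normalized monomials
in $\hd$. Then $Y_0(u_\alpha y_j)=u_\alpha h_j$, and therefore
\begin{equation}\label{szego}
\begin{split}
2c&\geq(1-r^2)\sum_j\sum_\alpha r^{|\alpha|}
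\la P_r(u_\alpha h_j),u_\alpha h_j\ra\\
&=\sum_j\iint\omega_r(z,w)\,h_j(w)\ol{h_j(z)}\,d\sigma(w)\,d\sigma(z),
\end{split}
\end{equation}
where
\[
\omega_r(z,w)=\frac{1-r^2}{(1-r\la z,w\ra)^d\,(1-r\la w,z\ra)} .
\]
By Cauchy's formula $\int\omega_r(z,w)\,d\sigma(w)=1$. The integrals
$\int|\omega_r(z,w)|\,d\sigma(w)$ are bounded by
\cite[Proposition 1.4.10]{Ru}, $|\omega_r|$ is symmetric, and $\omega_r\to0$
uniformly off each neighborhood of the diagonal. So $\omega_r$ is an
approximate identity on $L^2(\sigma)$. The $j$th term of \eqref{szego} is
nonnegative and tends to $\|h_j\|^2$ as $r\to1$, and the claim follows.

Thus $e=\sum_j\ol{h_j}\,y_j$ is a square integrable $\DD$-valued function. The
identity $(Y_0f)(z)=\la f(z),e(z)\ra$ holds for $f=u_\alpha y_j$. It extends
to all $f\in\hd(\DD)$, since both sides are continuous into $L^1(\sigma)$.
Because $XV^*$ vanishes on $\MM$ and $Y_1=0$, the map $Y_0$ vanishes on
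$\ran\Phi$. Hence $\phi(z)^*e(z)=0$ a.e., that is, $e$ is a section. Finally,
$X=XV^*V=Y_0V_0=X_e$.
\end{proof}

In what follows, objects that belong to a second module $\HH'$ carry a prime.

\begin{lemma}\label{ranks}
Suppose that there is an injective $L^\infty(\sigma)$-linear map $e\mapsto e'$
from the bounded sections of $F$ to the sections of $F'$. Then
$\rank F\leq\rank F'$ a.e.
\end{lemma}

\begin{proof}
Otherwise there are $n<\infty$ and a set $E$ of positive measure on which
$\rank F'<n\leq\rank F$. The Gram-Schmidt process, applied to the functions
$F(z)y_j$, gives bounded sections $e_1,\dots,e_n$ that are orthonormal on $E$.
The vectors $e_1'(z),\dots,e_n'(z)$ are dependent for a.e.\ $z\in E$. So there
are measurable functions $u_j$ with $\sum_j|u_j|^2=\chi_E$ and
$\sum_ju_je_j'=0$. Then the nonzero section $\sum_ju_je_j$ is mapped to $0$.
\end{proof}

\begin{thm}\label{quasi}
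If there is a bounded module map $J:\HH'\to\HH$ with dense range, then
$\rank F\leq\rank F'$ a.e.
\end{thm}

\begin{proof}
Let $e$ be a bounded section of $F$. Then $X_eJ$ is a regular module map, so
$X_eJ=X_{e'}$ for a unique section $e'$ of $F'$. Since $X_{ue}=\ol uX_e$, the
map $e\mapsto e'$ is $L^\infty(\sigma)$-linear. It is injective because $J$
has dense range. Apply Lemma~\ref{ranks}.
\end{proof}

Theorem~\ref{A} is contained in Theorem~\ref{inner}, and Theorem~\ref{C}(1)
follows from Theorem~\ref{quasi}.

\section{Modules with defect in $\CC$}

In finite rank, the ranks of $\phi$ inside the ball and on the sphere are
compared in \cite{GRS} by means of minors. We use an infinite determinant
instead, as is done for weak contractions in \cite[Chapter VIII]{NF}. In our
situation it has to be regularized, and it need not be bounded.

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{model}(3), $\dim\NN_\lambda=\dim\ker\phi(\lambda)^*$. This is
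finite, because $\ker\phi(\lambda)^*=\ker(1-F(\lambda))$ and $F(\lambda)$ is
compact. Choose $\lambda_0$ with $\dim\ker\phi(\lambda_0)^*=m$, and let $P$ be
the projection onto that kernel. The operator $C=R(\lambda_0)^*\Delta$
satisfies $\|C\|_*<\infty$. By \eqref{char},
\[
A(\lambda):=1-\phi(\lambda)\phi(\lambda_0)^*
=(1-\la\lambda,\lambda_0\ra)\,\Delta R(\lambda)C .
\]
By Proposition~\ref{LAP}, for a.e.\ $z$ the operators $A(rz)$ converge in norm
to $A(z)=1-\phi(z)\phi(\lambda_0)^*$, which is therefore compact. We consider
only those $z$ for which this holds and $\phi(rz)^*\to\phi(z)^*$ strongly.

We first show that $\dim\ker\phi(z)^*\geq m$. For each $r<1$ choose
orthonormal vectors $y_1(r),\dots,y_m(r)\in\ker\phi(rz)^*$. They satisfy
\[
y_j(r)=A(rz)^*y_j(r)=A(z)^*y_j(r)+o(1).
\]
As $A(z)^*$ is compact, they converge in norm along some sequence $r\to1$. The
limits are orthonormal and belong to $\ker\phi(z)^*$.

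For the reverse inequality put $G=A-P$, so that
$1-G(\lambda)=\phi(\lambda)\phi(\lambda_0)^*+P$. Suppose that this operator is
invertible at an interior or boundary point $\lambda$. Taking adjoints, we see
that $P$ is injective on $\ker\phi(\lambda)^*$, and hence
$\dim\ker\phi(\lambda)^*\leq m$. The operator $1-G(\lambda_0)$ is injective
and $G(\lambda_0)$ is compact, so $1-G(\lambda_0)$ is invertible.

Let $q=2d+1$. Since $s_j(\Delta)=O(j^{-1/(2d)})$, the function $G$ is analytic
with values in the Schatten $q$-class. We have $\|A(\lambda)\|\leq2$, and so
\[
\|A(\lambda)\|_q^q=q\int_0^2t^{q-1}\nu(t,A(\lambda))\,dt .
\]
Thus Lemma~\ref{weak}, applied to a multiple of $C$, gives
\begin{equation}\label{Lq}
\sup_{r<1}\int_{\sph}\|G(rz)\|_q^q\,d\sigma(z)<\infty .
\end{equation}
Let $W(\mu)=(1-\mu)\exp(\sum_{l=1}^{q-1}\mu^l/l)$. There is a constant
$\gamma$ with $|W(\mu)|\leq\exp(\gamma|\mu|^q)$ for all $\mu\in\mathbb{C}$. If
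$\mu_j(\lambda)$ are the eigenvalues of $G(\lambda)$, repeated according to
algebraic multiplicity, then the regularized determinant
\[
h(\lambda)={\det}_q(1-G(\lambda))=\prod_jW(\mu_j(\lambda))
\]
is analytic in $B_d$, and it vanishes exactly where $1-G(\lambda)$ is not
invertible \cite[Chapter 9]{Si}. By Weyl's inequality
$\log|h|\leq\gamma\|G\|_q^q$. So \eqref{Lq} shows that $h$ is in the
Nevanlinna class. Also $h(\lambda_0)\neq0$, and $\dim\NN_\lambda=m$ whenever
$h(\lambda)\neq0$. This proves the last assertion of the theorem.

For a.e.\ $z$ the radial limit of $h$ exists and is not zero
\cite[Theorem 5.6.4]{Ru}. By \eqref{Lq} and Fatou's lemma we also have
$\liminf_{r\to1}\|G(rz)\|_q<\infty$ a.e. Suppose that at such a point $1-G(z)$
is not invertible. Then $1$ is an isolated eigenvalue of $G(z)$. By norm
convergence there are eigenvalues $\mu(r)$ of $G(rz)$ with $\mu(r)\to1$. But
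then
\[
\liminf_{r\to1}|h(rz)|\leq
\liminf_{r\to1}|W(\mu(r))|\exp\big(\gamma\|G(rz)\|_q^q\big)=0,
\]
a contradiction. Hence $\dim\ker\phi(z)^*=m$ a.e. By Theorem~\ref{inner},
$F(z)$ is a projection of rank $m$ for a.e.\ $z$, and $K(\HH)=m$.
\end{proof}

The following family of weighted shifts proves Theorem~\ref{D}.

\begin{exam}\label{sharp}
Let $A\in\II\setminus\CC$, and put
$\varepsilon_n=\min\{1/2,\,s_{(n+1)^d}(A)\}$. Then $\varepsilon_n$ decreases
to $0$. Since $\sum_js_j(A)j^{-1+1/d}\lesssim\sum_{n\geq1}s_{n^d}(A)$, we have
$\sum_n\varepsilon_n=\infty$. Let $\HH$ have an orthonormal basis
$\{v_\alpha\}$ indexed by the multiindices. At most $(n+1)^d$ of these have
$|\alpha|\leq n$. So the singular values of the diagonal operator
$v_\alpha\mapsto\varepsilon_{|\alpha|}v_\alpha$ are dominated by those of $A$,
and this operator belongs to $\II$.

Fix $\theta\in[0,1]$. Let $\delta_0=1$. For $\alpha\neq0$ let
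$\delta_\alpha=\varepsilon_{|\alpha|}$ if $\alpha_1\geq\theta|\alpha|$, and
$\delta_\alpha=0$ otherwise. With $\mathbf{1}_i$ denoting the $i$th unit
multiindex, define $w_0=1$ and
\[
w_\alpha=\frac1{1-\delta_\alpha}\sum_{i:\,\alpha_i>0}w_{\alpha-\mathbf{1}_i}
\quad(\alpha\neq0),\qquad
T_iv_\alpha=\Big(\frac{w_\alpha}{w_{\alpha+\mathbf{1}_i}}\Big)^{1/2}
v_{\alpha+\mathbf{1}_i}.
\]
The $T_i$ commute, and $\Psi(1)v_\alpha=(1-\delta_\alpha)v_\alpha$. Thus $\HH$
is a contractive module with $\Delta^2v_\alpha=\delta_\alpha v_\alpha$, and
$\Delta^2\in\II$. It is pure, since $\Psi^n(1)v_\alpha=0$ for $n>|\alpha|$.

For $z\in\sph$ let $p_n(z)=\sum_{|\alpha|=n}w_\alpha|z^\alpha|^2$. Let
$\alpha(0)=0,\alpha(1),\alpha(2),\dots$ be the random walk whose steps are
independent and equal to $\mathbf{1}_i$ with probability $|z_i|^2$. The
recursion for $w_\alpha$ gives, for $n\geq1$,
\[
p_n(z)=\mathbb{E}\prod_{l=1}^n\frac1{1-\delta_{\alpha(l)}},\qquad
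p_n(z)-p_{n-1}(z)=\sum_{|\alpha|=n}\delta_\alpha w_\alpha|z^\alpha|^2 .
\]
In particular $p_n\leq\prod_{l=1}^n(1-\varepsilon_l)^{-1}=e^{o(n)}$, so
$x_\lambda=\sum_\alpha w_\alpha^{1/2}\,\ol\lambda^{\alpha}v_\alpha$ converges
for each $\lambda\in B_d$. One checks that $x_\lambda\in\NN_\lambda$. Since
$v_0$ is cyclic, $\dim\NN_\lambda=1$. Set
\[
p(z)=\sum_\alpha\delta_\alpha w_\alpha|z^\alpha|^2
=\mathbb{E}\prod_{l=1}^\infty\frac1{1-\delta_{\alpha(l)}} .
\]

We claim that, almost everywhere, $\rank F(z)=1$ if $p(z)<\infty$ and $F(z)=0$
if $p(z)=\infty$. Let $e$ be a section of $F$ and $u=X_ev_0$. As
$v_\alpha=w_\alpha^{1/2}T^\alpha v_0$, Proposition~\ref{maps}(1) gives
\[
\la v_\alpha,e(z)\ra=(\delta_\alpha w_\alpha)^{1/2}z^\alpha u(z)
\quad\text{whenever }\delta_\alpha>0 .
\]
These $v_\alpha$ form a basis of $\DD$. Applying the formula to the countably
many sections $F(z)v_\alpha$, we see that $\rank F(z)\leq1$ a.e., and that
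$F(z)=0$ a.e.\ where $p(z)=\infty$. If $p(z)<\infty$, then the vectors
$\Delta x_{rz}\in\ker\phi(rz)^*$ converge in norm to a nonzero vector. For
a.e.\ such $z$ the limit lies in $\ker\phi(z)^*=\ran F(z)$. This proves the
claim.

If $|z_1|^2>\theta$, then by the strong law of large numbers, almost surely
$\delta_{\alpha(l)}=\varepsilon_l$ for all large $l$. Hence $p(z)=\infty$. If
$|z_1|^2<\theta$, let $\tau$ be the last time $l\geq0$ at which
$\alpha_1(l)\geq\theta l$. It is almost surely finite, and Hoeffding's
inequality gives $\mathbb{P}(\tau=n)\leq\exp(-2n(\theta-|z_1|^2)^2)$. Hence
\[
p(z)\leq\sum_{n\geq0}\mathbb{P}(\tau=n)\prod_{l=1}^n\frac1{1-\varepsilon_l}
<\infty .
\]
We conclude that
\[
K(\HH)=\sigma\{z:|z_1|^2<\theta\}=1-(1-\theta)^{d-1},
\]
and this takes every value in $[0,1]$.

Finally let $\theta=0$. Then
$w_\alpha=\frac{|\alpha|!}{\alpha!}\prod_{l=1}^{|\alpha|}(1-\varepsilon_l)^{-1}$.
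If we identify $v_\alpha$ with the normalized monomials of $\hd$, then
$T_iv_\alpha=(1-\varepsilon_{|\alpha|+1})^{1/2}S_iv_\alpha$. Thus
$T_i-S_i\in\II$, while $K(\HH)=0$.
\end{exam}

\section{An application to perturbations}

We now combine Propositions~\ref{LAP} and~\ref{maps} to prove the remaining
part of Theorem~\ref{C}. A regular module map can be thought of as a field of
generalized joint eigenvectors over the sphere. We carry it from $T$ to $T'$
by the Lippmann-Schwinger formula of stationary scattering theory (compare
\cite{BE}).

\begin{thm}\label{stable}
Let $T$ and $T'$ define contractive module structures on the same Hilbert
space $\HH$. If $T_i'-T_i\in\CC$ for all $i$, then $\rank F=\rank F'$ a.e.
\end{thm}

\begin{proof}
By symmetry it is enough to show that $\rank F\leq\rank F'$. Put
$N_i=T_i'-T_i$ and $C=(\sum_i(|N_i|+|N_i^*|))^{1/2}$. Then $\|C\|_*<\infty$.
Since $|N_i|,|N_i^*|\leq C^2$, the polar decomposition shows that $N_i=CW_iC$
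with contractions $W_i$. Let $W(z)=\sum_i\ol{z}_iW_i$, so that
$T'(z)-T(z)=CW(z)C$ and $\|W(z)\|^2\leq d$ on $\sph$.

Let $e$ be a bounded section of $F$, and let $X=X_e$. By \eqref{blocks} and
\eqref{reg}, $\|XC\|_2^2\leq c\sum_k2^{k+1}c_k^2<\infty$. Hence there is a
square integrable function $a:\sph\to\HH$ such that $(XCx)(z)=\la x,a(z)\ra$
a.e.\ for each $x\in\HH$. Define
\begin{equation}\label{LS}
(X'x)(z)=(Xx)(z)+\lim_{r\to1}\la W(z)\,CR'(rz)^*x,\,a(z)\ra .
\end{equation}
For each $x$ the vectors $CR'(rz)^*x$ converge for a.e.\ $z$. This is
Proposition~\ref{LAP} for $T'$, with $B:\mathbb{C}\to\HH$ given by $B1=x$.
Thus $X'$ is a linear map from $\HH$ to the measurable functions on $\sph$.

\emph{$X'$ is a module map for $T'$.} Both tuples are commutative, and so
\[
N_jT_i'+T_jN_i=N_iT_j'+T_iN_j .
\]
For fixed $z$ define bounded functionals on $\HH$ by
$\ell_jx=\la W_jCx,a(z)\ra$ and $\ell=\sum_j\ol{z}_j\ell_j$. Note that
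$\ell_jx=(XN_jx)(z)$ a.e. Apply $X$ to the last display and use the
separability of $\HH$. We find that for a.e.\ $z$,
\[
\ell_j(T_i'-z_i)=\ell_i(T_j'-z_j),\qquad\text{and hence}\qquad
\ell\,(T_i'-z_i)=\ell_i(T'(z)-1).
\]
The operator $R'(rz)^*=(1-rT'(z))^{-1}$ commutes with $T_i'$. Therefore, for
each $x$ and a.e.\ $z$,
\begin{align*}
(X'T_i'x)(z)-z_i(X'x)(z)
&=\ell_ix+\lim_{r\to1}r\,\ell_i(T'(z)-1)R'(rz)^*x\\
&=\lim_{r\to1}(1-r)\,\ell_iR'(rz)^*x=0,
\end{align*}
where the last step holds because $CR'(rz)^*x$ converges.

\emph{A multiple of $X'$ is regular.} Let $x_1,\dots,x_N$ be orthonormal, and
let $B:\mathbb{C}^N\to\HH$ be the isometry with these columns. Let $g_B$ and
$g_C$ be the functions of Proposition~\ref{LAP} for $T'$. Then
\[
\sum_{j=1}^N|(X'x_j-Xx_j)(z)|^2\leq d\,\|a(z)\|^2g_C(z)^2g_B(z)^2
\quad\text{a.e.},
\]
and $\int g_B^2\,d\sigma\lesssim\|B\|_*^2\leq2N^{1/d}$. The function
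$u=(1+\|a\|)^{-1}(1+g_C)^{-1}$ is positive a.e.\ and does not depend on the
$x_j$. So $uX'$ is a regular module map. We apply Proposition~\ref{maps} and
divide by $u$. It follows that $X'=X_{e'}$ for a unique section $e'$ of $F'$.
By \eqref{LS} the map $X\mapsto X'$ is additive and commutes with
multiplication by bounded functions. Hence $e\mapsto e'$ is
$L^\infty(\sigma)$-linear.

\emph{The map $e\mapsto e'$ is injective.} By Proposition~\ref{LAP} the norm
limits $A(z)=\lim CR(rz)^*C$ and $A'(z)=\lim CR'(rz)^*C$ exist a.e. The
resolvent identity
\[
R'(rz)^*-R(rz)^*=rR'(rz)^*CW(z)CR(rz)^*
\]
gives $A'-A=A'WA$, and so $(1+WA')(1-WA)=1$. In particular $1+W(z)A'(z)$ is
onto for a.e.\ $z$. Suppose now that $X'=0$. Then for each $x$,
\[
0=(X'Cx)(z)=\la(1+W(z)A'(z))x,a(z)\ra\quad\text{a.e.}
\]
Hence $a=0$. By \eqref{LS} we get $X=X'=0$, and so $e=0$.

The theorem now follows from Lemma~\ref{ranks}.
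\end{proof}

\begin{exam}
Let $Z$ be a commuting tuple with $\sum_iZ_iZ_i^*=1$, and let $T$ define a
contractive module with $T_i-(S_i\oplus Z_i)\in\CC$ for all $i$. Then
$\Delta^2\in\CC$, and $K(\HH)=1$ by Theorem~\ref{stable}. By Theorem~\ref{B},
every point of $B_d$ is a joint eigenvalue of $T^*$. For $d=1$ this is false,
since the bilateral shift is a rank one perturbation of $S\oplus S^*$.
\end{exam}

Without purity, the integer in Theorem~\ref{B} cannot be replaced by the index
of the whole Koszul complex. Indeed, the adjoint of
$(M_{z_1},\dots,M_{z_d})$ on the Hardy space of the sphere has $\Delta=0$, and
it is a Fredholm tuple of nonzero index. For pure modules of infinite rank our
methods leave the following undecided.

\begin{question}
Suppose that $\HH$ is pure, that $\Delta^2\in\CC$, and that $T$ is Fredholm.
Does the index of $T$ agree with $K(\HH)$ up to sign, as it does in finite
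rank?
\end{question}

\end{document}
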